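# Circle actions on exotic spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct effective smooth circle actions on three classes of homotopy spheres: those in a subfamily of positive density of any Greek letter family, at any odd prime and any chromatic height; all those in the $\beta$-family at primes $p\ge5$; and all homotopy $n$-spheres whose order modulo $\mathrm{bP}_{n+1}$ has no prime factor $\le\max(3,\sqrt[3]{n})$. The proof combines a surgery construction that turns twisted circle transfers into actions, a periodicity theorem for self-maps with circle symmetry, and a vanishing result for collapse maps of lens spaces.

## 1. Introduction

Does every exotic sphere have a continuous symmetry? W.-C. and W.-Y. Hsiang asked in 1968 whether every homotopy sphere admits an effective smooth action of the circle group $\mathbb T$ [HH68], or equivalently a Riemannian metric with infinitely many isometries. This question is still open. We answer it for classes of spheres that range over all odd primes and all chromatic heights.

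The stable collapse map of a homotopy $n$-sphere $\Sigma$ defines a class $[\Sigma]\in\operatorname{coker}(J)_n$. It vanishes exactly if $\Sigma$ lies in the group $\mathrm{bP}_{n+1}$ of boundaries of parallelisable manifolds [KM63]. Krannich, Kupers and Mezher showed that framed configurations of at most two points determine this class, and that for $n\not\equiv1\pmod 4$ no finite number of points sees more [KKM25]. The difficulty of the Hsiangs' question lies in the same class, since the spheres in $\mathrm{bP}_{n+1}$ are Brieskorn links and have many symmetries. We therefore ask which collapse maps guarantee a circle action.

The standard source of such classes is the following. Fix an odd prime $p$ and $h\ge2$. Choose a finite $p$-local spectrum $X$ of type $h-1$ with a $v_{h-1}$-self-map $w$, a $v_h$-self-map $v$ of the cofibre $X/w$, and maps $f$ from a sphere to $X$ and $g$ from $X$ to a sphere. Omitting suspensions, the composites
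$$x_t\colon\ \mathbf S\xrightarrow{f}X\xrightarrow{\iota}X/w\xrightarrow{v^t}X/w\xrightarrow{\partial}X\xrightarrow{g}\mathbf S,\qquad t\ge1,$$
form what we call a *Greek letter family of height $h$*. The usual Greek letter elements arise when $X$ is a generalised Moore spectrum and $f,g$ are given by its bottom and top cells.

### The main results

**Theorem A.** *For every Greek letter family $(x_t)$ of height $h\ge2$ at an odd prime there is a $t_0\ge1$ such that, whenever $t_0$ divides $t$, every homotopy sphere $\Sigma$ with $[\Sigma]=[x_t]$ admits an effective smooth circle action.*

For the $\beta$-family one can take $t_0=1$. This follows from a result on Mahowald invariants $R(\alpha)$, whose definition is recalled in Section 5.

**Theorem B.** *Let $p$ be odd and $\alpha\in\pi_m\mathbf S$ a nonzero $p$-primary class with $m$ odd. If $x\in R(\alpha)$ has even degree $n>2m+2$, then the homotopy $n$-sphere with class $[x]$ admits an effective smooth circle action. In particular, this holds for $x=\beta_t$ for all $t\ge1$ and $p\ge5$.*

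**Theorem C.** *Let $\Sigma$ be a homotopy sphere of dimension $n\ge7$. Suppose that each prime $p$ dividing the order of $[\Sigma]$ satisfies $p\ge5$ and $n<2p^3-2p^2+2p-5$. Then $\Sigma$ admits an effective smooth circle action.*

*Remark.*

(i) The closest earlier work is by Kuhn, Quigley and Wang [KQW26], on actions of the cyclic group $C_p$. They construct these on almost all members of any periodic family (their Theorem G), on Mahowald invariants with $n-m$ even (Theorem 8.19, following Stolz [Sto88]), on the $\beta$-family, and in the range of Theorem C (their Theorem F). Their Theorem G rests on the Kahn–Priddy theorem, whose analogue for the circle transfer is false.

(ii) Circle actions on particular spheres outside $\mathrm{bP}_{n+1}$ go back to Bredon [Bre67] and Schultz [Sch73]. Bauer and Quigley found infinite $2$- and $3$-primary families with free actions [BQ26].

(iii) The actions in Theorems A and B have isotropy groups $1$, $C_p$ and $\mathbb T$. Near the non-free orbits they agree with a linear action.

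### On the assumptions

*Non-vanishing.* For $h=2$, Theorem A covers elements of the divided $\beta$-family, which include classes of arbitrarily large order in $\operatorname{coker}(J)$. For $h=3$ it covers elements of the $\gamma$-family. These are nonzero by [MRW77]. We do not address whether Greek letter elements of height $h\ge4$ are nonzero.

*The prime $2$.* We use that $p$ is odd to avoid an Arf invariant in Section 3, and in the computations with the Steenrod algebra in Section 4.

*The general case.* Our results fall short of a full answer to the Hsiangs' question, and they do not cover arbitrary periodic families. By Theorem 2.2, the case of classes of odd order would follow from a positive answer to the next question, whose notation is explained in Section 2.

**Question 1.1.** Does every class of odd order in $\operatorname{coker}(J)_n$, $n\ge7$, have a representative in $I_n(W)$ for some $n$-admissible representation $W$?

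### Ingredients in the proof

(i) A construction of circle actions from twisted circle transfers (Theorem 2.2 and Section 3). It uses surgery on orbit spaces, in the tradition of Browder and Petrie [BP70].

(ii) A construction of $v_h$-self-maps with circle symmetry, by dividing powers of $v_{h-1}$ by Euler classes (Theorem 2.3 and Section 4). The method adapts Hopkins and Smith's proof of the periodicity theorem [HS98]. For finite cyclic groups, equivariant self-maps that mix heights were studied by Behrens and Carlisle [BC24].

(iii) The vanishing of the collapse map of a lens space in a Thom spectrum over $B\mathbb T$ (Theorem 2.4 and Section 5).

## 2. Circle actions from twisted transfers

Here we deduce Theorems A–C from Theorems 2.2–2.4, which are proved in the following three sections.

**Convention.** We write $\lambda_c$ for the complex line on which $\mathbb T$ acts with weight $c\ge1$, and also for the associated line bundle over $B\mathbb T=\mathbf{CP}^\infty$. We set $\lambda=\lambda_1$ and, once $p$ is fixed, $\mu=\lambda_p$. The letter $W$ denotes a finite sum of such lines, and $k_\ell(W)$ is the number of its weights that are prime to $\ell$.

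### 2.1. Twisted transfers

Let $\mathrm{Th}(W)$ be the Thom spectrum of $-W$ over $B\mathbb T$, shifted to have its bottom cell in degree $0$. Then $\pi_{n-1}\mathrm{Th}(W)$ is the bordism group of closed $(n-1)$-manifolds $Q$ with a *$W$-structure*. This consists of a principal $\mathbb T$-bundle $\widetilde Q\to Q$ and a stable isomorphism of $TQ$ with $\widetilde Q\times_{\mathbb T}W$.

A $W$-structure induces a stable framing of $\widetilde Q$, which defines the twisted transfer
$$t_W\colon\pi_{n-1}\mathrm{Th}(W)\longrightarrow\pi_n\mathbf S .$$
We write $I_n(W)$ for the image of the subgroup of elements of odd order.

**Lemma 2.1.** *Let $p$ be an odd prime.*

*(i) The image of $t_W$ is the kernel of the map $\pi_n\mathbf S\to\pi_n\mathrm{Th}(W\oplus\lambda)$ given by the bottom cell.*

*(ii) For $n$ even, $I_n(W)$ contains every element of odd order in the image of $t_W$.*

*(iii) For $n$ and $n'$ even, $I_n(W)\cdot I_{n'}(W')\subseteq I_{n+n'}(W\oplus W')$.*

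*(iv) The $p$-primary part of $I_n(W)$ is unchanged if weights are multiplied by integers prime to $p$, or if weights divisible by a sufficiently high power of $p$ are added.*

*(v) If $p\nmid k_p(W)+1$, then $\alpha_1y\in I_*(W)$ for every $p$-power torsion class $y\in\pi_*\mathbf S$.*

*Proof.* The sphere bundle of $\lambda$ is contractible, so there is a cofibre sequence $\mathbf S\to\mathrm{Th}(W\oplus\lambda)\to\Sigma^2\mathrm{Th}(W)$. Its connecting map sends $Q$ to the boundary $\widetilde Q$ of the disc bundle of $\lambda$. This gives (i).

For $n$ even the source of $t_W$ is finite, which gives (ii). Part (iii) follows from (ii) by using the diagonal action on $\widetilde Q\times\widetilde Q'$.

By the cofibre sequence, the $p$-primary part of $I_n(W)$ only depends on the $p$-local stable fibre homotopy type of $W$ over $\mathbf{CP}^n$. For $p\nmid c'$, the power map $\lambda_c\to\lambda_{cc'}$ is a $p$-local fibre homotopy equivalence. If $c$ is sufficiently divisible by $p$, then $\lambda_c-1$ is divisible by any given power of $p$ in $\widetilde K(\mathbf{CP}^n)$. It is then $p$-locally trivial in the finite group $J(\mathbf{CP}^n)$. This proves (iv).

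The Thom class $U$ of $\mathrm{Th}(W\oplus\lambda)$ satisfies $P^1U=-(k_p(W)+1)\,c_1(\lambda)^{p-1}U$. If this is nonzero, then $\alpha_1$ dies on the bottom cell, so $\alpha_1=t_W(e)$ for some $e$. The class $ey$ is $p$-power torsion, which gives (v). ∎

### 2.2. The three ingredients

We call $W$ *$n$-admissible* if

- $\dim_{\mathbf R}W\le n$,
- $4k_\ell(W)>n$ for all primes $\ell$, and
- each weight has even multiplicity, in case $n$ is odd.

**Theorem 2.2.** *Let $n\ge7$, let $W$ be $n$-admissible, and let $x\in I_n(W)$. Then every homotopy $n$-sphere $\Sigma$ with $[\Sigma]=[x]$ admits an effective smooth circle action.*

**Theorem 2.3.** *Let $(x_t)$ be a Greek letter family of height $h\ge2$ at an odd prime $p$, with $x_t$ of degree $n_t$. There are $t_0\ge1$, an even number $d>0$, and even numbers $k_t>0$ for the multiples $t$ of $t_0$, such that*
$$x_t\in I_{n_t}(k_t\lambda\oplus d\mu)\qquad\text{and}\qquad \lim_{t\to\infty}\frac{2k_t}{n_t}=\frac{p^h-p^{h-1}}{p^h-1}.$$

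**Theorem 2.4.** *Let $p$ be odd and $\alpha\in\pi_m\mathbf S$ nonzero and $p$-primary. If $x\in R(\alpha)$ has degree $m+2k+1$, then $x$ is in the image of $t_{k\lambda\oplus\mu}$.*

### 2.3. Proofs of the main results

*Proof of Theorem A.* The limit in Theorem 2.3 lies strictly between $\frac12$ and $1$. Hence $k_t\lambda\oplus d\mu$ is $n_t$-admissible for large $t$. After replacing $t_0$ by a multiple, Theorem 2.2 applies. ∎

*Proof of Theorem B.* Write $n=m+2k+1$. Theorem 2.4 and Lemma 2.1(ii) give $x\in I_n(k\lambda\oplus\mu)$. This representation is $n$-admissible: we have $2k+2\le n$, and $n>2m+2$ is equivalent to $4k>n$. Now apply Theorem 2.2.

For the last claim put $q=2p-2$. Mahowald–Ravenel and Sadofsky proved that $\beta_t\in R(\alpha_t)$, up to a unit, for $p\ge5$ and $t\ge1$ [MR93, Sad92]. Here $m=qt-1$ and $n=q((p+1)t-1)-2$, so $n>2m+2$. ∎

*Proof of Theorem C.* If $[\Sigma]=0$, then $\Sigma$ is standard or a Brieskorn link and has a circle action (see the end of Section 3). Otherwise let $S$ be the set of primes dividing the order of $[\Sigma]$.

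We use Toda's computation [Rav86, Section 4.4]. It says that for $n<2p^3-2p^2+2p-5=(p^2+1)q-3$, the $p$-primary part of $\operatorname{coker}(J)_n$ is generated by classes $\beta_1^i\beta_t$ and $\alpha_1\beta_1^i\beta_t$ with $1\le t<p$.

Suppose first that $n$ is odd, so that $n\ge45$. Put $k=2\lfloor n/4\rfloor$, let $c$ be the product of the primes in $S$ that divide $k+1$, and set $W=(k-2)\lambda\oplus2\lambda_c$. This representation is $n$-admissible, and $p\nmid k_p(W)+1$ for all $p\in S$. By Lemma 2.1(v), $[\Sigma]$ has a representative in $I_n(W)$.

Now suppose that $n$ is even. The monomial $\beta_1^i\beta_t$ has degree $q((p+1)t-1+pi)-2(i+1)$. Two distinct monomials of the same degree have distinct exponents $i$ that are congruent modulo $p-1$. In our range they would have to be $\beta_t$ and $\beta_1^p$, which is impossible since $p+1\nmid p^2$. So the $p$-primary part of $[\Sigma]$ is a multiple of a single monomial.

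By the proof of Theorem B and Lemma 2.1(iii), this monomial lies in $I_n(W_p)$ for an $n$-admissible $W_p$ with weights $1$ and $p$. Add weights equal to a high power of $p$ until $W_p$ has exactly $n/2$ weights $c_{p,1},\dots,c_{p,n/2}$. Let $W$ have the weights $\prod_{p\in S}c_{p,j}$ for $1\le j\le n/2$. Then $W$ is $n$-admissible, and $[\Sigma]$ has a representative in $I_n(W)$ by Lemma 2.1(iv).

In both cases Theorem 2.2 finishes the proof. ∎

## 3. Surgery in the free part

This section proves Theorem 2.2. Put $V=W\oplus\mathbf R^{n-\dim_{\mathbf R} W}$. We will modify the linear sphere $S^V$ away from its non-free orbits.

### 3.1. A degree one normal map

The non-free part of the unit sphere $S(V)$ is the union of the finitely many distinct spheres $S(V^{C_\ell})$, for primes $\ell$. These have codimension at least
$$\kappa=\min_\ell 2k_\ell(W)>n/2 .$$
The product of the squared distances to the corresponding subspaces is an invariant polynomial, so it has finitely many critical values on $S(V)$. Let $\widetilde M\subseteq S(V)$ be the set where it is at least $\varepsilon$, for small $\varepsilon>0$.

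Then $\widetilde M$ is a compact manifold and a deformation retract of the free part. By general position it is $(\kappa-2)$-connected. The quotient $M=\widetilde M/\mathbb T$ is simply connected, and its classifying map $M\to B\mathbb T$ has homotopy fibre $\widetilde M$. The embedding $\widetilde M\times I\subset S(V)\times I\subset V$ gives $M\times I$ a $W$-structure.

Let $Q$ represent a class $e\in\pi_{n-1}\mathrm{Th}(W)$, and put $r=\lfloor(n-1)/2\rfloor$. By surgery below the middle dimension, $(M\times I)\sqcup Q$ is $W$-bordant relative to the boundary to a manifold $C$ whose map to $B\mathbb T$ is $r$-connected. Write $M_0,M_1\subset\partial C$ for the two copies of $M$.

**Lemma 3.1.** *There is a degree one normal map $C\to M\times I$ that is compatible with the $W$-structures, is the identity on $M_0\cup(\partial M\times I)$, and restricts to a homotopy equivalence $M_1\to M\times\{1\}$.*

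*Proof.* Both $M_1\to B\mathbb T$ and $C\to B\mathbb T$ are $r$-connected, so the pair $(C,M_1)$ is $(r-1)$-connected. By duality, $H^j(C,M_0)$ vanishes with all coefficients for $j>n-1-r=\lfloor n/2\rfloor$.

We want to lift $C\to B\mathbb T$ to a map $G\colon C\to M$ that extends the projection on $M_0\cup(\partial M\times I)$. The obstructions lie in $H^j(C,M_0;\pi_{j-1}\widetilde M)$. The coefficients vanish for $j<\kappa$, so all obstruction groups are zero.

The restriction $G_1\colon M_1\to M$ is the identity on the boundary and has degree one. It is therefore surjective on homology. Source and target have isomorphic finitely generated homology and are simply connected, so $G_1$ is a homotopy equivalence.

Combine $G$ with a function $C\to I$ that extends the given one on the boundary. The $W$-structures provide the stable bundle map. ∎

### 3.2. Proof of Theorem 2.2

Choose $e$ of odd order with $t_W(e)=x$. The normal map of Lemma 3.1 has a surgery obstruction in $L_{n-1}(\mathbf Z)$ [Bro72]. We show that it can be arranged to vanish.

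- For $n$ even, the group is zero.
- For $n\equiv1\pmod4$, the obstruction is one eighth of the signature of $Q$. This is zero because $e$ is torsion.
- For $n\equiv3\pmod4$, the group is $\mathbf Z/2$. Write $e=2e'$ and apply Lemma 3.1 to $e'$. Glue two copies of the resulting cobordism along $M$, using $G$ on the first and $G_1\circ G$ on the second. This gives a normal map as in the lemma for $e$. Composing with a homotopy equivalence does not change the Arf invariant, so the two contributions cancel.

We may thus assume that $C\to M\times I$ is a homotopy equivalence. In
$$S^V=D(V)\cup(S(V)\times I)\cup D(V),$$
replace $\widetilde M\times I$ by the total space $\widetilde C$ of the circle bundle over $C$. The result is a closed manifold $\Sigma'$ with an effective smooth circle action.

Since $\widetilde M_0\subset\widetilde C$ is a homotopy equivalence, the modified middle piece deformation retracts to $S(V)\times\{0\}$. Hence $\Sigma'$ is a homotopy sphere. The total spaces over the traces of our surgeries form a framed bordism from $S^V\sqcup\widetilde Q$ to $\Sigma'$, where $S^V$ has its bounding framing. So $[\Sigma']=[x]$.

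It follows that $\Sigma\cong\Sigma'\sharp\Sigma_0$ for some $\Sigma_0\in\mathrm{bP}_{n+1}$. For $n$ even this group is zero and we are done.

For $n=2r+1\ge7$, every element of $\mathrm{bP}_{n+1}$ is the link of a singularity $y_1^i+y_2^j+z_1^2+\dots+z_r^2=0$ [Bri66]. The group $\mathrm O(r)$ acts on the variables $z$. This action has fixed points, with tangent representation $\mathbf R\oplus\mathbf R^r\oplus\mathbf R^r$.

The weights of $W$ have even multiplicities, so some homomorphism $\mathbb T\to\mathrm O(r)$ pulls this representation back to $V$. As $V$ has a trivial summand, we can form the oriented equivariant connected sum $\Sigma'\sharp\Sigma_0$ at fixed points. ∎

## 4. Periodic self-maps with circle symmetry

This section proves Theorem 2.3. Throughout, $p$ is odd and spectra are $p$-completed.

*Remark (Idea of proof).* Let $a$ and $b$ be the Euler classes of $\lambda$ and $\mu$. In $BP$-theory, $b$ is the $p$-series in $a$. On a complex of type $h-1$ it therefore looks like $a^{p^{h-1}}\phi$, where
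$$\phi=v_{h-1}+v_h\,a^{p^h-p^{h-1}}+\cdots .$$
Thus $\phi$ is an equivariant version of $v_{h-1}$. On its cofibre, $v_{h-1}$ is divisible by a power of $a$, and the quotient is an equivariant version of $-v_h$. We show that both divisions can be carried out in homotopy theory after passing to powers. The resulting equivariant Greek letter elements are killed by a power of $a$, which makes them transfers.

### 4.1. Vanishing lines

To keep track of Adams filtrations, we use $\mathbf F_p$-synthetic spectra [Pst23], [BHS23, Section 9]. We work with modules over the $\tau$-completed unit $\mathbb 1$ and need the following properties.

(a) There is a symmetric monoidal functor $\nu$ from spectra. It preserves cofibre sequences that are short exact on mod $p$ homology.

(b) Homotopy groups $\pi_{n,s}$ are graded by stem and filtration. The sphere $\nu S^n$ has bidegree $(n,0)$, categorical suspension has bidegree $(1,-1)$, and $\tau\in\pi_{0,-1}\mathbb 1$.

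(c) Inverting $\tau$ is an exact symmetric monoidal *realisation* functor. It sends $\nu X$ to $X$ for finite $X$.

(d) Modules over $\mathbb 1/\tau$ form the stable category of comodules over the dual Steenrod algebra $A_*$, and $\pi_{n,s}(\nu X/\tau)=\mathrm{Ext}_{A_*}^{s,n+s}(\mathbf F_p,H_*X)$.

(e) The $\mathbb 1/\tau^k$ form a tower of square-zero extensions of commutative algebras [PV22].

A synthetic spectrum is *finite* if it lies in the thick subcategory generated by the bigraded spheres. For $j\ge1$, the *$j$-excess* of a bidegree $(n,s)$ is $(2p^j-2)s-n$. We say that $Z$ is *$j$-bounded by $c$* if $\pi_{*,*}(Z/\tau)$ vanishes in $j$-excess $>c$.

We use the following vanishing line theorem ([MW81], [Pal01, Theorem 2.3.1]). A finite $Z$ is $j$-bounded if the Margolis homology of $Z/\tau$ vanishes for all $Q_i$ with $i<j$, and for all $P^s_t$ with $s<t$ and $p^{s+1}(p^t-1)<2p^j-1$. Since $p$ is odd, the last inequality implies $s+t<j$.

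Let $A(m)$ be the subalgebra of the Steenrod algebra generated by the Bockstein and $P^1,\dots,P^{p^{m-1}}$. Let $K_m$ be the $\mathbb 1/\tau$-algebra $A_*\square_{A(m)_*}\mathbf F_p$. Tensoring with $K_m$ computes $\mathrm{Ext}$ over $A(m)$, and we denote the resulting restriction maps by $\rho_m$.

**Lemma 4.1.** *Let $Z$ be finite and $j$-bounded by $c$.*

*(i) The homotopy groups of $Z$ and of $Z\otimes K_m$ vanish in $j$-excess $>c$.*

*(ii) For all large $m$, the map $\rho_m\colon\pi_{*,*}(Z/\tau)\to\pi_{*,*}(Z\otimes K_m)$ is bijective in $j$-excess $\ge0$.*

*(iii) The bound $c$ and parts (i) and (ii) also hold, uniformly, for sequential colimits of iterated extensions of the $\Sigma^{l,0}Z$ with $l\ge0$.*

*(iv) For finite $Z'$, the product $Z\otimes Z'$ is $j$-bounded. In particular, endomorphisms of $Z$ of positive $j$-excess are nilpotent, also over $A(m)$.*

*Proof.* The $\tau$-adic tower builds $\pi_{n,s}Z$ from the finite groups $\pi_{n,s+k}(Z/\tau)$ with $k\ge0$, which gives (i) for $Z$. The cofibre of $\mathbb 1/\tau\to K_m$ is built from copies of $\Sigma^{l,0}\mathbb 1/\tau$ with $l\ge p^m$. Its tensor product with $Z$ therefore has no homotopy in excess $>c-p^m$. This gives the rest of (i), and (ii).

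All these vanishing conditions are preserved by the operations in (iii). Part (iv) follows by induction over cells, and its last claim by taking $Z'$ to be the dual $DZ$. ∎

We also need a standard description of part of $\mathrm{Ext}$ over $A(m)$. For an evenly graded comodule $N$, this $\mathrm{Ext}$ has an extra grading by the number of Bocksteins. The summand on which this number equals the filtration restricts isomorphically to the invariants in
$$\mathrm{Ext}_{E(Q_0,\dots,Q_m)}(N)=\mathbf F_p[q_0,\dots,q_m]\otimes N ,$$
where $q_i$ has bidegree $(2p^i-2,1)$. This is the collapse of the Cartan–Eilenberg spectral sequence at odd primes [Rav86, Section 4.4]. All $p^m$-th powers are invariant, so there are classes $q_i^r\in\pi_{*,*}K_m$ whenever $p^m\mid r$.

Let $w$ be an endomorphism of a finite $j$-bounded $Z$. We call $w$ a *$q_j$-map* if for each $m\ge j$ there is a power $r$ of $p$ for which $\rho_m(w^r)$ is, up to sign, a positive power of $q_j$. By Lemma 4.1(ii), it suffices to check this for one sufficiently large $m$.

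**Lemma 4.2.** *A $q_j$-map realises to a $v_j$-self-map.*

*Proof.* Let $k(i)$ be connective Morava $K$-theory, so that $\pi_{*,*}\nu k(i)=\mathbf F_p[\tau,q_i]$. The homotopy of the ring $\nu k(i)\otimes Z\otimes DZ$ vanishes in large $i$-excess because $Z$ is finite. It vanishes in large $j$-excess by Lemma 4.1.

For $i<j$, the class $q_i$ has positive $j$-excess and is nilpotent. So the realisation of $Z$ is $K(i)$-acyclic. It is rationally trivial for the same reason. For $i>j$, the class $w$ has positive $i$-excess and is nilpotent.

For $i=j$, a power of $w$ differs from a power of $\pm q_j$ by a class $\tau y$. Here $y$ has positive excess, so it is nilpotent. Hence $w$ realises to a $K(j)$-equivalence. ∎

### 4.2. Euler classes

For a virtual complex representation $\gamma$ of $\mathbb T$ of dimension zero, put
$$\mathcal O_\gamma=\lim_N\,\nu D\big((\mathbf{CP}^N)^\gamma\big).$$
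This is lax symmetric monoidal in $\gamma$. So it defines a commutative algebra $\mathcal O$ for the Day convolution on functors from the $\infty$-groupoid of such $\gamma$ to synthetic spectra. We write $\mathcal D$ for its category of modules.

Objects of $\mathcal D$ have homotopy groups $\pi_\star$, graded by a bidegree and a *twist* $\gamma$. Excess always refers to the bidegree. An object is *finite* if it lies in the thick subcategory generated by the shifts of $\mathcal O$ in all these gradings. Restriction to a point of $\mathbf{CP}^\infty$ gives an exact symmetric monoidal functor $Y\mapsto Y^u$ to synthetic spectra.

The stable Euler class of $\lambda$ gives $a\in\pi_\star\mathcal O$, of bidegree $(-2,0)$ and twist $\mathbf C-\lambda$. In each twist, $Y/a$ is $Y^u$.

The stable Euler class of $\mu$ vanishes in mod $p$ cohomology. It is thus $\tau b$ for some $b$ of bidegree $(-2,1)$ and twist $\mathbf C-\mu$.

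We extend $\rho_m$ to $\mathcal D$ by base change to the algebra $\gamma\mapsto\lim_N(\nu D((\mathbf{CP}^N)^\gamma)\otimes K_m)$. The Thom classes of $\mu$ and $p^m\lambda$ are invariant over $A(m)$. They become units after this base change, and we omit them from the notation. For every power $r\ge p^m$ of $p$ we then have
$$\rho_m(b^r)=\sum_{i=0}^m q_i^r\,a^{rp^i}.\tag{1}$$

To see this, note that $b$ has filtration one and odd internal degree, so it involves exactly one Bockstein. Hence (1) can be checked over $E(Q_0,\dots,Q_m)$. There $b$ is the class that detects the $p$-series in $BP\langle m\rangle^*(\mathbf{CP}^\infty)$, which is $\sum_iq_ia^{p^i}$.

### 4.3. Division by Euler classes

**Proposition 4.3.** *Let $Y\in\mathcal D$ be finite with $Y^u$ being $j$-bounded, and let $z$ be an endomorphism of $Y$ of $j$-excess $2N>0$. Suppose that for each $m\ge j$ there is a power $r$ of $p$ with $\rho_m(z^r)=a^{rN}\theta$, where $\theta$ is modulo $a$ a positive power of $q_j$, up to sign. Then there are a power $r$ of $p$ and an endomorphism $\psi$ of $Y$ such that $z^r=a^{rN}\psi$ and $\psi^u$ is a $q_j$-map.*

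*Proof.* Put $R=Y\otimes DY$, and consider the cofibres
$$C=R[a^{-1}]/R\qquad\text{and}\qquad C'=R[a^{-1}]/aR .$$
In each twist these are built from the $\Sigma^{2l,0}R^u$ with $l\ge0$, so Lemma 4.1(iii) applies to them. Let $c\ge1$ be a bound for $R^u$.

Choose $m$ so large that Lemma 4.1(ii) holds from $m$ onwards for $R^u$, for $R^u\otimes DR^u$ and for $C'$. After replacing $z$ by a power, we have $\rho_m(z)=a^N\theta$. The class $y=a^{-N}z\in\pi_\star R[a^{-1}]$ has excess zero. We show that a power of $y$ lifts to $R$.

*Step 1: a lift modulo $\tau$.* Let $y_0\in\pi_\star R/(a,\tau)$ be the unique class with $\rho_m(y_0)=\theta\bmod a$. The classes $y$ and $y_0$ have the same image in $\pi_\star(C'/\tau)$, because this holds after applying $\rho_m$. Since $R$ is the pullback of $R[a^{-1}]\to C'\leftarrow R/a$, there is a class $\bar y\in\pi_\star(R/\tau)$ that maps to $y\bmod\tau$ and to $y_0$.

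*Step 2: centrality.* Left and right multiplication by $\bar y$ are commuting endomorphisms of $R/\tau$. Modulo $a$ they agree after applying $\rho_m$, where both become the same scalar. By the choice of $m$, they agree modulo $a$.

Their difference is thus divisible by $a$. As we are in characteristic $p$, the difference of their $p^i$-th powers is divisible by $a^{p^i}$. Since $a$ has excess $2$, the class $a^c$ annihilates all elements of positive excess in $\pi_\star(C/\tau)$. After replacing $z$ and $\bar y$ by $p^i$-th powers, we may therefore assume that $\bar y$ commutes with all these elements.

*Step 3: lifting along the $\tau$-adic tower.* Consider the algebras
$$R_k=R[a^{-1}]\times_{R[a^{-1}]/\tau^k}R/\tau^k .$$
By Step 1, the pair $(y,\bar y)$ comes from a class $y_1\in\pi_\star R_1$.

By (e), the map $R_{k+1}\to R_k$ is a square-zero extension. Its cofibre is $\Sigma^{0,-k}C/\tau$, on which $R_k$ acts through $R/\tau$. So the obstruction to lifting a class to $R_{k+1}$ is a derivation
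$$\delta\colon\pi_\star R_k\longrightarrow\pi_\star(C/\tau),$$
which raises the filtration by $k$.

Suppose that $y_k\in\pi_\star R_k$ lifts a power of $y_1$. Then $\delta(y_k)$ has positive excess, so it commutes with $y_k$ by Step 2. Hence $\delta(y_k^p)=p\,y_k^{p-1}\delta(y_k)=0$, and $y_k^p$ lifts to $R_{k+1}$.

The cofibre of $R\to R_k$ is $\Sigma^{0,-k}C$, which has no homotopy of excess zero once $k>c$. So for some power $r$ of $p$, there is a $\psi\in\pi_\star R$ that maps to $y^r$ and to $\bar y^{\,r}$.

The difference $z^r-a^{rN}\psi$ vanishes in $R[a^{-1}]$. It therefore comes from a class in $\pi_\star C$ of excess $2rN-(2p^j-1)$, and this class is zero if we take $r$ large. Finally, $\psi^u$ reduces to $y_0^r$, so it is a $q_j$-map. ∎

### 4.4. Proof of Theorem 2.3

Let $(X,w,v,f,g)$ define the family.

*Step 1: an auxiliary complex.* By J. Smith's construction ([HS98, Section 4], [Rav92, Chapter 6]), there is a finite spectrum $X_0$ of type $h-1$ whose Margolis homology vanishes for $Q_i$ with $i<h-1$, and for $P^s_t$ with $s<t$ and $s+t\le h-1$.

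Let $F$ be the fibre of the unit $\mathbb 1\to\nu(X_0\wedge DX_0)$. Let $Z$ be the cofibre of $F^{\otimes N}\to\mathbb 1$, and write $|Z|$ for its realisation. Then $Z$ lies in the thick tensor ideal generated by $\nu X_0$. It has the same vanishing Margolis homologies, so it is $(h-1)$-bounded.

The finite spectra on which some smash power of $|F|\to\mathbf S$ is null form a thick subcategory. It contains $X_0$, and so contains $X$ by the thick subcategory theorem [HS98]. For large $N$, the spectrum $X$ is thus a retract of $|Z|\wedge X$, and hence of
$$X'=|Z|\wedge|Z|\wedge X .$$

*Step 2: an equivariant $v_{h-1}$-self-map.* On $Z\otimes\mathcal O$, the class $b$ has $(h-1)$-excess $2p^{h-1}$. For $i<h-1$ and large $r$, the class $q_i^r$ acts as zero by Lemma 4.1(iv). So (1) becomes
$$\rho_m(b^r)=a^{rp^{h-1}}\Phi_r,\qquad\text{where}\quad\Phi_r=\sum_{i=h-1}^mq_i^r\,a^{r(p^i-p^{h-1})}.\tag{2}$$
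Proposition 4.3 gives a power $r_1$ of $p$ and an endomorphism $\phi$ of $Z\otimes\mathcal O$ with
$$b^{r_1}=a^{r_1p^{h-1}}\phi ,$$
such that $\omega=\phi^u$ is a $q_{h-1}$-map of $Z$.

*Step 3: an equivariant $v_h$-self-map.* Fix an even number $e>0$, to be specified in Step 5, and put
$$Y=\big((Z\otimes\mathcal O)/\phi^e\big)\otimes Z .$$
The map $\omega$ is an isomorphism on $Q_{h-1}$-homology. So $Y^u=(Z/\omega^e)\otimes Z$ is $h$-bounded by the vanishing line theorem.

Let $z$ be the endomorphism of $Y$, of trivial twist, given by $\omega$ on the second factor. Its $h$-excess is $2r_1(p^h-p^{h-1})$. We check the hypothesis of Proposition 4.3 with $j=h$.

Fix $m\ge h$. Since $b^{er_1}$ is a multiple of $\phi^e$, its square vanishes on the cofibre of $\phi^e$, and hence on $Y$. By (2), a power of $a$ annihilates $\Phi_r$ on $Y$ for large $r$.

On the other hand, $\Phi_r\equiv q_{h-1}^r$ modulo $a$, and this vanishes on $Y^u$ for large $r$ by Lemma 4.1(iv). So $\Phi_r$ is divisible by $a$ and killed by a power of $a$. It is therefore nilpotent. Since $\Phi_r^p=\Phi_{pr}$, we get $\Phi_r=0$ on $Y$ for all large $r$. For such $r$,
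$$\rho_m(z^{r/r_1})=\pm q_{h-1}^r=\mp\,a^{r(p^h-p^{h-1})}\sum_{i=h}^mq_i^r\,a^{r(p^i-p^h)} .$$

Proposition 4.3 now gives a power $r_2$ of $p$ and an endomorphism $\psi$ of $Y$ with
$$z^{r_2/r_1}=a^K\psi,\qquad K=r_2(p^h-p^{h-1}),$$
such that $\psi^u$ is a $q_h$-map. Its stem is $2r_2(p^h-1)$.

*Step 4: the composites are transfers.* Write $\iota$ and $\partial$ for the maps to and from $Y$ in its defining cofibre sequence. For $s\ge1$, the composite $\partial\psi^s\iota$ is an endomorphism of $Z\otimes Z\otimes\mathcal O$. Up to trivial summands, its twist is
$$W_s=(sK-er_1p^{h-1})\lambda+er_1\mu .$$
Both coefficients are even, and they are positive for large $s$. As $z$ acts on the second factor, it commutes with $\iota$. Therefore
$$a^{sK}\,\partial\psi^s\iota=\partial z^{sr_2/r_1}\iota=0 .\tag{3}$$

Put $L=sK$, and let $E$ be the endomorphism spectrum of $|Z|\wedge|Z|$. Let $\delta_s\in\pi_*E$ be the realisation of $(\partial\psi^s\iota)^u$. Restrict (3) to $\mathbf{CP}^L$ and invert $\tau$.

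The bundle $L\lambda$ over $\mathbf{CP}^L$ has a section with a single transverse zero. So multiplication by $a^L$ is restriction to a point followed by the Gysin map. By Atiyah duality and $T\mathbf{CP}^L\oplus\mathbf C\cong(L+1)\lambda$, this Gysin map is the inclusion of the bottom cell into the $2L$-skeleton of $\mathrm{Th}(W_s\oplus\lambda)$, smashed with $E$.

Thus $\delta_s$ vanishes in $\pi_*(E\wedge\mathrm{Th}(W_s\oplus\lambda))$. As in Lemma 2.1(i), it is the transfer of a class in the $p$-power torsion group $\pi_*(E\wedge\mathrm{Th}(W_s))$. It follows that every map from $E$ to a sphere spectrum sends $\delta_s$ into $I_*(W_s)$.

*Step 5: comparison with the given family.* We use the following theorem of Hopkins and Smith [HS98, Section 3]. Given $v_j$-self-maps of two finite spectra, suitable powers of them commute with every map between the two spectra.

Let $\sigma\colon X\to X'$ and $\pi\colon X'\to X$ satisfy $\pi\sigma=\mathrm{id}$. By Lemma 4.2, $w'=|\omega|^e\wedge1\wedge1$ is a $v_{h-1}$-self-map of $X'$. We choose the even number $e$ so that $\pi w'=w^l\pi$ for some $l\ge1$. Then $\pi$ induces a map $\bar\pi\colon X'/w'\to X/w$ with
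$$\bar\pi\iota=\iota\pi\qquad\text{and}\qquad\partial\bar\pi=w^{l-1}\pi\,\partial .$$

By Lemma 4.2 again, $v'=|\psi^u|\wedge1$ is a $v_h$-self-map of $X'/w'$. So $v^{t_0}\bar\pi=\bar\pi\,(v')^{s_0}$ for some $t_0,s_0\ge1$, which we may take large. For $t=ct_0$ and $s=cs_0$ we obtain
$$x_t=g\,\partial v^t\iota\,\pi\sigma f=g\,\partial\bar\pi\,(v')^s\iota\,\sigma f=g\,w^{l-1}\pi\,(\delta_s\wedge1)\,\sigma f .$$

This is the image of $\delta_s$ under a map from $E$ to a sphere spectrum. So $x_t\in I_{n_t}(W_s)$ by Step 4. Put $k_t=sK-er_1p^{h-1}$ and $d=er_1$. Since $n_t$ differs from $2sr_2(p^h-1)$ by a constant, the limit of $2k_t/n_t$ is as claimed. ∎

## 5. Collapse maps of lens spaces

It remains to prove Theorem 2.4. Let $L_{-N}$ be the stunted lens spectrum with one cell in each dimension $\ge-N$. For $N=2l$, it is the Thom spectrum of $-l\lambda$ over $BC_p$.

The lens space $\Lambda=S(l\lambda)/C_p$ satisfies $T\Lambda\oplus\mathbf R\cong l\lambda$. Its stable collapse map therefore gives a map $c\colon S^{-1}\to L_{-2l}$. These maps are compatible as $l$ varies, and they define $c\colon S^{-1}\to L_{-N}$ for all $N\ge 1$.

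For a nonzero $p$-primary class $\alpha\in\pi_m\mathbf S$, let $N$ be minimal such that $c\alpha\colon S^{m-1}\to L_{-N}$ is essential. Such an $N$ exists by the Segal conjecture for $C_p$. Then $c\alpha$ factors through the bottom cell. The *Mahowald invariant* $R(\alpha)\subseteq\pi_{m+N-1}\mathbf S_{(p)}$ is the set of these factorisations [MR93].

*Proof of Theorem 2.4.* In the situation of the theorem we have $N=2l$ with $l=k+1$. The restriction of $\mu$ to $C_p$ is trivial, so $BC_p\to B\mathbb T$ induces a map
$$j\colon\Sigma^{2l}L_{-2l}\longrightarrow\mathrm{Th}(l\lambda\oplus\mu)$$
of degree one on bottom cells. The composite $jc$ is the bordism class of $\Lambda$, with the $(l\lambda\oplus\mu)$-structure given by $T\Lambda\oplus\mathbf R\cong l\lambda$ and the trivialisation of $\mu$.

The lens space $\Lambda=S(l\lambda)\times_{\mathbb T}S(\mu)$ bounds the disc bundle $D=S(l\lambda)\times_{\mathbb T}D(\mu)$ over $\mathbf{CP}^{l-1}$, and
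$$TD\oplus\mathbf C\cong T\mathbf{CP}^{l-1}\oplus\mathbf C\oplus\mu\cong l\lambda\oplus\mu .$$
Along the boundary, the trivialisation of $\mu$ is given by the outward normal and the circle direction. So this structure restricts to the given one on $\Lambda$, up to orientation. Hence $jc=0$.

By the definition of $R(\alpha)$, the class $x$ on the bottom cell of $L_{-2l}$ equals $c\alpha$. It therefore vanishes on the bottom cell of $\mathrm{Th}(k\lambda\oplus\mu\oplus\lambda)$. Lemma 2.1(i) finishes the proof. ∎
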